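\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Af}{\mathbf{A}^f}
\newcommand{\D}{\mathcal{D}^{-1/2}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\av}{\mathop{\mathrm{Av}}}

\begin{document}
\title{Tame twists of the unit form and realizable symmetric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a number field with ring of integers $O_F$, and let $N/F$ be a Galois extension whose group $G$ has odd order. The codifferent of $N/F$ has a square root $\D(N)$, and the trace form makes it a $G$-equivariant symmetric bundle over $O_F$. This bundle governs the integral version of the twisting construction of Serre [Se] and Fr\"ohlich [F], developed for tame coverings in [EKV] and [CNET]: one twists an equivariant bundle by tensoring it with $\D(N)$ and taking fixed points. Cassou-Nogu\`es, Chinburg, Morin and Taylor have extended the construction to torsors under finite flat group schemes. In [CCMT], Section 5.1, they raise the problem of comparing the square root of the codifferent with the \emph{unit form}. For a constant group this is the form $\kappa$ on $O_F[G]$ for which $G$ is an orthonormal basis. In this paper we study the comparison for tame extensions of number fields.

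Over $F$ the two forms are $G$-isometric, by the theorem of Bayer-Fluckiger and Lenstra [BL]. For tame extensions of $\Q$, Erez [E] proved that $\D(N)$ is free over $\Z[G]$, and Erez and Taylor [ET] that it is stably isometric to the unit form. It is isometric to it when $G$ is abelian [EM]. The converse problem is to decide which bundles occur. For rings of integers this is the problem of realizable classes, studied by McCulloh [Mc] and by Agboola and McCulloh [AM]. Tsang [T] has treated $\D(N)$ for abelian $G$.

All these results concern invariants which are defined by determinants. When $F$ is totally real and $G$ is not abelian, such invariants are far from determining the bundle. The forms are then definite, and the bundles with given determinants are parametrized by the class set of a compact semisimple group. The size of such a set tends to infinity with the discriminant of $F$ and with the rank of the group [BP]. Our aim is to show that this non-abelian part of the structure is subject to no restriction.

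To state the results, let $U$ be the unitary group of $\Q[G]$ for the involution $g\mapsto g^{-1}$. It acts on the unit form by right multiplication. Every character $\theta$ of $G$ defines a determinant $\det_\theta$ on $U$, and we consider the subgroups
$$SU=\{u\mid \det\nolimits_\theta(u)=1\ \ \forall\theta\}\ \subset\ H=\{u\mid \det\nolimits_\theta(u)=1\ \mbox{whenever}\ \theta(g^2)=\theta(g)\ \ \forall g\in G\}.$$
The $J$-genus of a lattice in $F[G]$, for a subgroup $J$ of $U$, consists of the isometry classes of its translates by the finite ad\`eles of $J$. The $SU$-genus is called the \emph{special genus}.

\begin{thm}\label{main}
Let $G$ be a group of odd order.

i) There exists a totally real number field $F_0$ with the following property. If $F\supset F_0$ is a totally real number field, then every bundle in the special genus of $(O_F[G],\kappa)$ is $G$-isometric to $(\D(N),Tr)$ for infinitely many tame Galois extensions $N/F$ with group $G$. One may require any finite set of primes to split completely in $N$.

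ii) Let $M$ be a $G$-equivariant symmetric bundle over the integers of any totally real number field. Then $M$ becomes $G$-isometric to the square root of the codifferent of a tame $G$-extension over some totally real number field if and only if it falls into the $H$-genus of the unit form over some totally real number field.
\end{thm}

For some groups no enlargement of the base field is needed, and all the special genera can be treated.

\begin{thm}\label{classtwo}
Let $G$ be a group of odd order in which every element lies in an abelian normal subgroup, for instance a nilpotent group of class two. Let $F$ be any number field. Then the isometry classes of the bundles $(\D(N),Tr)$, for $N/F$ tame with group $G$, form a union of special genera which includes that of the unit form. Each of these classes occurs infinitely often.
\end{thm}

We should make clear what is not proved. The field $F_0$ is not explicit, and we do not know whether Theorem \ref{main} i) holds over $\Q$ for all $G$. Nor do we determine which special genera occur over a fixed field. The closest earlier results known to us which go beyond determinants are Cougnard's rings of integers which are stably free but not free [Co] and, in a geometric setting, the theorem of Deopurkar and Patel on the vector bundles attached to coverings of curves [DP].

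The paper is organized as follows. In Section 2 we describe $\D(N)$ by resolvends, in the manner of [Mc] and [E]. We then prove that the logarithms of the elements of $G$ generate the Lie algebra of $H$. This rests on the non-vanishing of $L(1,\chi)$ and on a trace estimate. In Section 3 we construct a covering of $\PP^1$ whose branch points are imaginary quadratic over a totally real field. We attach a torus to each of them, and we show that a fibre which is tangent to a branch point at a prime has its bundle modified by that torus. In Section 4 we produce any word in these tori by placing its letters at different primes, and we deduce Theorem \ref{main}. Section 5 contains the proof of Theorem \ref{classtwo} and an application to extensions which are not Galois.

\section{Symmetric bundles and resolvends}

\subsection{Algebraic preliminaries}

Let $G$ be a finite group, of any order for the moment. All fields have characteristic $0$. For a commutative ring $R$ we write $y\mapsto\bar y$ for the involution of $R[G]$, and we set $U(R)=\{u\in R[G]\mid u\bar u=1\}$. The value $\kappa(y,y')$ is the coefficient of $1$ in $y\bar y'$. The $G$-isometries of $\kappa$ are therefore the right multiplications by $U(R)$. Since $U(\R)$ is compact, every connected subgroup of $U$ defined over a real field is reductive.

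\medskip
\noindent{\bf Definition 1} {\it Let $M\subset F[G]$ be an $O_F[G]$-lattice and let $J\rightarrow U$ be a morphism of algebraic groups. For a finite ad\`ele $h\in J(\Af_F)$ let $Mh$ be the lattice with completions $M_vh_v$. The $J$-genus of $M$ is the set of $G$-isometry classes of the $(Mh,\kappa)$.}
\medskip

A \emph{type} is an injective homomorphism $\iota:\mu_e\rightarrow G$ with $e\geq1$ odd. Let $\varepsilon_j$ be the idempotent of the group algebra of $\iota(\mu_e)$ on which $\iota(\zeta)$ acts by $\zeta^j$. Since $\bar\varepsilon_j=\varepsilon_{-j}$, the formula
$$\lambda_\iota(z)=\sum_{|j|<e/2}z^j\varepsilon_j$$
defines a cocharacter of $U$. Its restriction to $\mu_e$ is $\iota$.

\medskip
\noindent{\bf Definition 2} {\it We denote by $H_G$ the algebraic subgroup of $U$ generated by the images of all the $\lambda_\iota$, and by $\tilde H_G$ the simply connected covering of its derived group.}
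\medskip

The group $H_G$ is connected, it is defined over $\Q$, and it contains every element of $G$ of odd order.

\begin{lem}\label{gen}
Let $K$ be a finite extension of $\Q_p$, and let $J$ be a reductive $K$-group generated by the images of cocharacters $\nu_1,\dots,\nu_l$ defined over $K$. Then the group $\Gamma$ generated by the $\nu_j(K^\times)$ contains all the unipotent elements of $J(K)$.
\end{lem}

\begin{proof}
Some product $\Gm^k\rightarrow J$ of the $\nu_j$ is surjective ([Bo], 2.2). It is smooth at some $K$-point, so $\Gamma$ is open. Let $J_1$ be an almost $K$-simple factor of $J$. Some $\nu_j$ does not centralize $J_1$, and so contracts a non-trivial unipotent subgroup $Z$ of $J_1$. Every element of $Z(K)$ is conjugate under $\nu_j(K^\times)$ to an element of the open group $\Gamma$. Hence $Z(K)\subset\Gamma$.

Let $J_1(K)^+$ be the group generated by the unipotent elements of $J_1(K)$. By a theorem of Tits [Pr], its proper open subgroups are bounded. Therefore $J_1(K)^+\subset\Gamma$. This suffices, because a unipotent element of $J(K)$ is a product of unipotent elements of the groups $J_1(K)$.
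\end{proof}

\subsection{The square root of the codifferent}

Let $N$ be a $G$-Galois algebra over a field $K$ and let $x:N\rightarrow\overline K$ be a $K$-homomorphism. We define $\rho:\mathrm{Gal}(\overline K/K)\rightarrow G$ by $\sigma\circ x=x\circ\rho(\sigma)$. The \emph{resolvend} of $\beta\in N$ is
$$r(\beta)=\sum_{g\in G}x(g\beta)g^{-1}.$$
One checks directly that, for $y\in K[G]$,
$$r(y\beta)=y\,r(\beta),\qquad\sigma(r(\beta))=r(\beta)\rho(\sigma),\qquad\kappa(r(\beta),r(\beta'))=Tr(\beta\beta').$$
A change of $x$ multiplies resolvends on the right by an element of $G$. The element $\beta$ generates a self-dual normal basis exactly when $r(\beta)\in U(\overline K)$. Conversely, every $r\in U(\overline K)$ such that $r^{-1}\sigma(r)\in G$ for all $\sigma$ comes from such a pair $(N,\beta)$.

Suppose that $K$ is a number field or a complete discretely valued field, and that $N$ is tame with inertia groups of odd order. For a pair $(N,\beta)$ with resolvend $r\in U(\overline K)$ we set
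$$M_r=\{y\in K[G]\mid y\beta\in\D(N)\}.$$
Then $(M_r,\kappa)\simeq(\D(N),Tr)$. If $k\in U(K)$, then $kr$ comes from $(N,k\beta)$, and so $M_{kr}=M_rk^{-1}$.

\begin{lem}\label{local}
Let $K$ be complete with perfect residue field, and let $O^{\nr}$ be the valuation ring of its maximal unramified extension $K^{\nr}$. Let $\iota:\mu_e\rightarrow G$ be a type with $e$ invertible in $O^{\nr}$, and let $\varpi^e$ be a uniformizer of $K^{\nr}$. For a pair $(N,\beta)$ with resolvend $r\in U(\overline K)$ the following properties are equivalent:
\begin{itemize}
\item[i)] $\rho(\sigma)=\iota(\sigma\varpi/\varpi)$ for all $\sigma$ in the inertia group;
\item[ii)] $r=k\lambda_\iota(\varpi)$ with $k\in U(K^{\nr})$.
\end{itemize}
When they hold, the resolvend maps $\D(N)\otimes O^{\nr}$ onto $O^{\nr}[G]\lambda_\iota(\varpi)$, and
$$M_r\otimes O^{\nr}=O^{\nr}[G]k^{-1}.$$
\end{lem}

\begin{proof}
The equivalence follows from $\sigma(\lambda_\iota(\varpi))=\lambda_\iota(\varpi)\iota(\sigma\varpi/\varpi)$. Over $K^{\nr}$ the algebra $N$ is induced from its factor $K^{\nr}(\varpi)$. In this factor the square root of the codifferent has the basis $\varpi^j$, $|j|<e/2$. Let $\beta_0=e^{-1}\sum_{|j|<e/2}\varpi^j$, extended by zero on the other factors. Since $\varepsilon_j\beta_0=e^{-1}\varpi^j$, the element $\beta_0$ generates $\D(N)\otimes O^{\nr}$ over $O^{\nr}[G]$. Its resolvend is $\lambda_\iota(\varpi)$, and therefore $\beta=k\beta_0$.
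\end{proof}

We then say that $N$ is \emph{of type $\iota$}. Every tame algebra with inertia of odd order has a type.

\subsection{The group $H_G$ for $G$ of odd order}

\begin{prop}\label{group}
If $G$ has odd order, then $H_G=H$. In particular $\tilde H_G=SU$.
\end{prop}

We assume in this subsection that $|G|$ is odd. We identify $\R[G]$ with the space of functions on $G$, and we use $\kappa$ as a Euclidean structure. The Lie algebra $\mathfrak u$ of $U(\R)$ consists of the functions with $f(g^{-1})=-f(g)$. No non-trivial irreducible character of $G$ is real. Hence $\mathfrak u$ is the orthogonal sum of ideals $\mathfrak u_\chi\simeq\mathfrak u(\chi(1))$, one for each pair $\{\chi,\bar\chi\}$ of such characters.

The principal logarithm of $g\in G$ is given by the Fourier series
$$\log g=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}(g^k-g^{-k})\in\mathfrak u.$$
It spans the Lie algebra of the image of $\lambda_\iota$, where $\iota(\exp(2\pi i/e))=g$. Thus the Lie algebra $\mathfrak h$ of $H_G(\R)$ is generated by the $\log g$. We set
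$$\mathfrak p=\{f\in\mathfrak u\mid f(g^2)=f(g)\ \ \forall g\in G\}.$$

\begin{lem}\label{perp}
The orthogonal complement in $\mathfrak u$ of the set of the $\log g$ is $\mathfrak p$.
\end{lem}

\begin{proof}
For $f\in\mathfrak u$ put $f_1(g)=f(g)-f(g^2)$. Separating the even values of $k$, we find
$$\kappa(f,\log g)=2\sum_{k\geq1}f_1(g^k)/k.$$
Suppose that all these sums vanish and that $f_1\neq0$. Choose $g$ of least order $e$ with $f_1(g)\neq0$. The odd function $k\mapsto f_1(g^k)$ is supported on the units modulo $e$. It is therefore a combination $\sum c_\psi\psi$ of odd Dirichlet characters modulo $e$. The hypothesis applied to $g^a$ gives $\sum c_\psi\psi(a)L(1,\psi)=0$ for all $a$. Since $L(1,\psi)\neq0$, all the $c_\psi$ vanish, which is a contradiction.
\end{proof}

Let $P$ be the orthogonal projector of $\R[G]$ onto $\mathfrak p$. Let $\Pi_\chi$ be multiplication by the sum $e_\chi+e_{\bar\chi}$ of the central idempotents of $\chi$ and $\bar\chi$. This is also an orthogonal projector.

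\begin{lem}\label{trace}
If $\chi$ is irreducible of degree $d>1$, then $\mathrm{tr}(\Pi_\chi P)<(d^2-1)/2$.
\end{lem}

\begin{proof}
We write $\av$ for a mean value, and $[k]$ for the operator on $\C[G]$ induced by $g\mapsto g^k$. Then $P=\frac12\av_j([2^j]-[-2^j])$. Both $e_\chi[k]$ and $e_{\bar\chi}[k]$ have trace $d\av_g\chi(g^{k-1})$. These means do not change when $g$ is replaced by $g^a$ with $a$ prime to $|G|$. Hence
$$\mathrm{tr}(\Pi_\chi P)=d\av_g\ \sum_{\omega}c(\mathrm{ord}\,\omega),\qquad c(m)=\av_{\zeta}\av_j\,(\zeta^{2^j-1}-\zeta^{-2^j-1}).$$
Here $\omega$ runs over the $d$ eigenvalues of $g$, and $\zeta$ over the primitive $m$-th roots of unity.

Put $\eta(\zeta)=\av_j(\zeta^{2^j}-\zeta^{-2^j})$. Since $\eta(\zeta^2)=\eta(\zeta)=-\eta(\zeta^{-1})$, we have $c(m)=\frac12\av_\zeta|\eta(\zeta)|^2$. This is zero if $-1$ is a power of $2$ modulo $m$, as happens for $m=1,3,5,9,11,13$. Otherwise let $o$ be the order of $2$ modulo $m$. Parseval's formula gives $\sum_{\zeta^m=1}|\eta(\zeta)|^2=2m/o$, so that
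$$c(m)\leq\frac{m}{o\,\phi(m)},$$
where $\phi$ is Euler's function. Thus $c(7)\leq7/18$ and $c(15)\leq15/32$. Now let $m\geq17$ have $s$ distinct prime factors. If $s\leq2$, then $o\geq5$ and $m/\phi(m)\leq15/8$. If $s\geq3$, then $m>4^s$, so that $o\geq2s+1$, while $m/\phi(m)\leq(s+2)/2$. In both cases $c(m)\leq3/8$. We conclude that $c(m)\leq7/18$ for all $m\neq15$.

The trace is therefore at most $15d^2/32$, which proves the lemma for $d\geq5$. Since $d$ is odd, only $d=3$ remains. Finite primitive subgroups of $GL_3(\C)$ have even order [Bl], so the representation is then monomial. Two thirds of the elements of $G$ permute the three lines cyclically, and their eigenvalues form a coset of $\mu_3$. Such a coset contains an element of order $5$ if it contains one of order $15$. The mean of $c$ over it is thus at most $7/18$. Hence the trace is at most $3\cdot\frac{15}{32}+6\cdot\frac7{18}<4$.
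\end{proof}

\begin{lem}\label{half}
Let $V$ be a complex vector space of odd dimension $d$. A proper semisimple subalgebra $\mathfrak s$ of $\mathfrak{sl}(V)$ which acts irreducibly has dimension at most $(d^2-1)/2$.
\end{lem}

\begin{proof}
If $V$ is self-dual, then $\mathfrak s\subset\mathfrak{so}_d$. If $\mathfrak s$ is not simple, then $V$ is a tensor product with factors of dimensions $d_1,d_2\geq3$, and $\dim\mathfrak s\leq d_1^2+d_2^2-2\leq2d^2/9-2$. There remain $\mathfrak{sl}_k$ with $k\geq3$ in a representation other than the standard one and its dual, $\mathfrak{so}_{2k}$ with $k\geq5$, and $\mathfrak e_6$. In these cases $d\geq3k/2$, $d\geq2k$ and $d\geq27$ respectively, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
Let $\mathfrak u_\Sigma$ be the sum of the $\mathfrak u_\chi$ for $\chi$ in a set $\Sigma$ of representatives of distinct pairs. By Lemma \ref{perp}, the projection of $\mathfrak h$ to $\mathfrak u_\Sigma$ has codimension
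\begin{equation}\label{codim}
\dim(\mathfrak h^\perp\cap\mathfrak u_\Sigma)\leq\dim(\mathfrak p\cap\mathfrak u_\Sigma)\leq\sum_{\chi\in\Sigma}\mathrm{tr}(\Pi_\chi P).
\end{equation}
Let $\mathfrak s=[\mathfrak h,\mathfrak h]\otimes\C$. Since $H_G$ is connected and contains $G$, this semisimple algebra acts irreducibly on the space $V_\chi$ of each $\chi$. Suppose that $d=\chi(1)>1$ and that $\mathfrak s$ does not map onto $\mathfrak{sl}(V_\chi)$. By Lemma \ref{half} the codimension (\ref{codim}) for $\Sigma=\{\chi\}$ is then at least $(d^2-1)/2$, contrary to Lemma \ref{trace}.

Suppose next that two of the surjections $\mathfrak s\rightarrow\mathfrak{sl}(V_\chi)$ and $\mathfrak s\rightarrow\mathfrak{sl}(V_{\chi'})$, for distinct pairs of degree greater than one, have the same kernel. The two degrees are then equal, say to $d$, and the codimension for $\Sigma=\{\chi,\chi'\}$ is at least $d^2-1$. This again contradicts Lemma \ref{trace}. Hence $\mathfrak s$ is the product of the $\mathfrak{sl}(V_\chi)$, and $H_G\supset SU$.

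It follows that $\mathfrak h^\perp$ consists of the class functions in $\mathfrak p$. Over $\C$ these are spanned by the $\theta-\bar\theta$, where $\theta$ is the sum of an orbit of irreducible characters under $\chi(g)\mapsto\chi(g^2)$. So $H_G$ and $H$ have the same Lie algebra. Finally $H$ is connected. Indeed $U(\C)=\{\pm1\}\times\prod GL(V_\chi)$, and the trivial character removes the first factor. The remaining conditions say that certain products of distinct determinants, taken over disjoint sets of factors, equal $1$.
\end{proof}

\section{Coverings of the line and their fibres}

In this section and the next, $G$ is any non-trivial finite group which is generated by its elements of odd order. We let $T$ be the torus of elements of norm one for $\Q(i)/\Q$. Over $\Q(i)$ we identify it with $\Gm$.

\subsection{A totally real covering}

The following construction is an instance of Harbater's patching method [H], combined with Pop's theory of large fields [Po].

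\begin{prop}\label{cover}
There exist a totally real number field $F_0$ and a geometrically connected $G$-covering $\pi:X\rightarrow\PP^1$ over $F_0$ such that:
\begin{itemize}
\item[i)] the fibre above $t=0$ is unramified and contains a rational point $x_0$;
\item[ii)] the branch points form conjugate pairs $b_1,b_1',\dots,b_l,b_l'$ in $F_0(i)\setminus F_0$;
\item[iii)] the inertia groups have odd order, and every type with $e>1$ occurs at some point of $X(\Qb)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $k$ be the field of all totally real numbers. The field $k(i)$ contains all the roots of unity, and these have norm one. Hence the $e$-th power map of $T_k$ is a Galois covering with constant group $\mu_e(k(i))$, and its fibre above $1$ is split. Through the coordinate $(s+i)/(s-i)$ we regard it as a covering of the $s$-line, branched at $\pm i$ and split at $\infty$.

Let $\iota_1,\dots,\iota_l$ be the types with $e>1$. Blow up the points $t=1,\dots,l$ of the special fibre of $\PP^1_{k[[u]]}$. The $j$-th exceptional line has the coordinate $s=(t-j)/u$, and it meets the original component at $s=\infty$. On this line take the $G$-covering induced by $\iota_j$ from the covering above. On the original component take the trivial $G$-covering, and glue along the trivialized fibres. The result is geometrically connected, because the images of the $\iota_j$ generate $G$.

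This covering is \'etale at the nodes. It is tamely ramified along the special fibre of the divisor $s^2+1=0$, which is \'etale over $k[[u]]$ and lies in the smooth locus. Such a covering lifts uniquely to $k[[u]]$, with the same types along the divisor (see [W]). The generic fibre is geometrically connected, since the special fibre is reduced and geometrically connected. It has the three required properties over $k((u))$, with branch points $j\pm iu$.

The covering spreads out, with these properties in every fibre, over a finitely generated $k$-subalgebra of $k((u))$. The field $k$ is large, which means that every such algebra has a $k$-point [Po]. We specialize at this point and descend to a number field.
\end{proof}

We fix such a covering. Its trace form is constant, as in Mestre's construction [Me]. The following is Harder's argument for this.

\begin{lem}\label{harder}
There is a global section $\beta$ of $\pi_*\D(X)$ whose conjugates under $G$ form an orthonormal basis of this bundle, and whose resolvend $\varphi=\sum g(\beta)g^{-1}\in U(F_0(X))$ satisfies $\varphi(x_0)=1$.
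\end{lem}

\begin{proof}
The bundle is a sum of line bundles $O(a)$. The trace form would vanish on a summand with $a>0$. This is impossible, because the fibre at $0$ is the unit form, which is anisotropic. By self-duality the bundle is trivial. Evaluation at $0$ is thus a $G$-isometry from the global sections onto the fibre. We take for $\beta$ the section whose value is the idempotent of $x_0$.
\end{proof}

\subsection{The torus attached to a branch point}

Let $b$ be a branch point and choose a point of $X$ above it, of type $\iota:\mu_e\rightarrow G$. By Lemmas \ref{local} and \ref{harder} we have an expansion
\begin{equation}\label{exp}
\varphi=k_b(t)\lambda_\iota(z),\qquad z^e=t-b,\quad k_b\in U(\Qb[[t-b]]).
\end{equation}
We set $\lambda_b=k_b(b)\lambda_\iota k_b(b)^{-1}$. The differential of this cocharacter is $e$ times the residue at $b$ of $d\varphi\,\varphi^{-1}$. This form is $G$-invariant, and so is a rational form on $\PP^1_{F_0}$. Hence $\lambda_b$ depends only on $b$ and is defined over $F_0(i)$. Moreover $\lambda_{b'}$ is its image under the conjugation $c$ of $F_0(i)/F_0$.

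Let $W_j\subset F_0(i)[G]$ be the sum of the spaces of weight at least $j$ for right multiplication by $\lambda_b$. The $W_j$ are left ideals, and $W_j^\perp=W_{1-j}$. The hermitian form $\kappa(y,cy')$ is definite. For this form the orthogonal complement of $W_{j+1}$ in $W_j$ is
$$V_j=W_j\cap c(W_{-j}).$$
The $V_j$ therefore split the filtration. They are left ideals, $c(V_j)=V_{-j}$, and $\kappa(V_j,V_{j'})=0$ unless $j+j'=0$. The map which acts on $V_j$ by $z^j$ is thus right multiplication by an element $\nu_b(z)$ of $U$. We obtain a morphism
$$\nu_b:T\rightarrow U\quad\mbox{defined over }F_0,\qquad\mbox{with }\nu_{b'}=\nu_b^{-1}.$$

\begin{lem}\label{compare}
Let $O$ be a discrete valuation ring such that $k_b(b)$ and the coefficients of $\lambda_\iota$ and $\nu_b$ lie in $O[G]$. Let $a\in O$ be non-zero, and let $k\in U(O)$ be congruent to $k_b(b)$ modulo $a^e$. Then
$$O[G](k\lambda_\iota(a))^{-1}=O[G]\nu_b(a)^{-1}.$$
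\end{lem}

\begin{proof}
The weights of $\lambda_\iota$ acting by conjugation have absolute value at most $e-1$. Hence $\lambda_\iota(a)^{-1}k^{-1}k_b(b)\lambda_\iota(a)\in U(O)$, and the left-hand side equals $O[G]\lambda_b(a)^{-1}$. This lattice and the right-hand side are both equal to $\sum_ja^{-j}(W_j\cap O[G])$.
\end{proof}

Let $H'$ be the algebraic subgroup of $U$ generated by the tori $\nu_b(T)$.

\begin{prop}\label{contains}
The group $H'$ is reductive and contains $H_G$.
\end{prop}

\begin{proof}
The group $H'$ is connected and is defined over a real field. It is therefore reductive, and $H'\backslash U$ is affine. The map $\varphi$ is regular away from the ramification points. At such a point, Lemma \ref{compare} with $O=\Qb[[z]]$ and $a=z$ shows that $\varphi\in\nu_b(z)U(\Qb[[z]])$. Thus $\varphi$ defines a morphism from the complete curve $X$ to $H'\backslash U$, which must be constant. Since $\varphi(x_0)=1$, the map $\varphi$ takes its values in $H'$.

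The form $\varphi^{-1}d\varphi$ consequently takes its values in the Lie algebra of $H'$. By (\ref{exp}) it equals
$$\lambda_\iota(z)^{-1}d\lambda_\iota(z)+\lambda_\iota(z)^{-1}(k_b^{-1}dk_b)\lambda_\iota(z).$$
The second term is regular, because $dk_b$ is divisible by $z^{e-1}dz$. The residue is therefore the differential of $\lambda_\iota$. Since every type occurs, $H'$ contains the images of all the $\lambda_\iota$.
\end{proof}

\subsection{The bundle of a fibre}

Let $f(t)=\prod_j(t-b_j)(t-b'_j)$. We choose a multiple $D$ of $2|G|$ with the following properties.
\begin{itemize}
\item[a)] The branch points are integral and distinct modulo every prime not dividing $D$.
\item[b)] The coefficients of $\varphi$ are integral over $O_{F_0}[1/D][t,1/f]$.
\item[c)] The coefficients of the $\nu_b$, of the $\lambda_\iota$ and of the series $k_b$ lie in $O_{F_1}[1/D]$, for a number field $F_1$ which is unramified outside $D$.
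\end{itemize}
The last condition can be met by Eisenstein's theorem, since the series $k_b$ are algebraic.

Let $F\supset F_0$ be a totally real number field. For $t\in O_F$ the fibre of $X$ is a $G$-Galois algebra $N_t$ over $F$, and $\beta$ gives a self-dual normal basis of it. When $N_t$ is tame at $v$ with inertia of odd order, we write $M_{t,v}\subset F_v[G]$ for the associated lattice.

\begin{prop}\label{fibre}
Let $v$ be a finite prime of $F$.
\begin{itemize}
\item[i)] If $t$ is close enough to $0$ in $O_v$, then $N_t$ is split at $v$ and $M_{t,v}=O_v[G]$.
\item[ii)] If $v\nmid D$ and $v(f(t))\leq1$, then $N_t$ is tame at $v$ with inertia of odd order, and $M_{t,v}=O_v[G]$. It is ramified exactly when $v(f(t))=1$.
\item[iii)] Let $v\nmid D$, let $b$ be a branch point, and let $\tau\in T(F_v)$ be an element which is not a unit. Then for all $t$ in some non-empty open subset of $O_v$, the algebra $N_t$ is unramified at $v$ and $M_{t,v}=O_v[G]\nu_b(\tau)$.
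\end{itemize}
\end{prop}

\begin{proof}
In case i) there is a point of $X(F_v)$ above $t$ which is close to $x_0$, and the value of $\varphi$ at this point lies in $U(O_v)$.

Now let $v\nmid D$ and fix an embedding of $\Qb$ in $\overline F_v$ over $F$. If $v(f(t))=0$, the resolvend $r$ is integral by b). For $\sigma$ in the inertia group, the element $r^{-1}\sigma(r)$ of $G$ is then congruent to $1$, and so equals $1$. Hence $r\in U(O^{\nr})$, and ii) follows in this case.

Otherwise there is a unique branch point $b$ with $v(t-b)=v(f(t))>0$. By c) the series $k_b$ converges at $t$, to an element of $U(O^{\nr})$ congruent to $k_b(b)$ modulo $t-b$. Let $z$ be an $e$-th root of $t-b$. We claim that $k_b(t)\lambda_\iota(z)$ is a resolvend for $N_t$. Indeed, any regular function on $U/G$, evaluated on $\varphi$, is a rational function of $t$ without poles in the punctured residue disc of $b$. Its Laurent expansion is given by (\ref{exp}) and converges on this punctured disc. This proves the claim.

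If $v(t-b)=1$, we apply Lemma \ref{local} with $\varpi=z$, and this completes the proof of ii). If $v(t-b)=em$ with $m\geq1$, then $z\in K^{\nr}$ for $K=F_v$, and $N_t$ is unramified. Lemmas \ref{local} and \ref{compare} give
$$M_{t,v}\otimes O^{\nr}=O^{\nr}[G]\nu_b(z)^{-1},\qquad v(z)=m.$$
In case iii) the torus $T$ is split over $F_v$, since it has a point which is not a unit. The branch points therefore lie in $O_v$. If $v(\tau)=-m<0$ we impose $v(t-b)=em$. If $v(\tau)=m>0$ we impose $v(t-b')=em$.
\end{proof}

The next lemma is the usual sieve for square-free values. It is the reason for requiring quadratic branch points.

\begin{lem}\label{sieve}
Let $S$ be a finite set of primes of $F$ containing the divisors of $D$. For $v\in S$ let $\Omega_v\subset O_v$ be open and non-empty. Then there exists $t\in O_F$ which lies in every $\Omega_v$ and satisfies $v(f(t))\leq1$ for all $v\notin S$.
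\end{lem}

\begin{proof}
Let $n=[F:\Q]$ and let $q_v$ be the norm of $v$. We count the $t\in O_F$ whose conjugates are all bounded by $Y$. For $v\notin S$ the polynomial $f$ is separable modulo $v$, so it has at most $\min(\deg f,q_v)$ roots modulo $v^2$. Hence the conditions at $S$ and at the primes with $q_v\leq Z$ hold on a set whose density is bounded below by a positive constant independent of $Z$.

If $v\notin S$ and $v(f(t))\geq2$, then $v^2$ divides the value of one quadratic factor of $f$. This value is non-zero, and so $q_v\ll Y^n$. Two distinct elements of a class modulo $v^2$ differ by at least $q_v^{2/n}$ in some real embedding. Such a class therefore contains $O(Y^nq_v^{-2}+1)$ of our elements. Summing over $Z<q_v\ll Y^n$, we exclude $O(Y^n/Z)+o(Y^n)$ values of $t$. It suffices to take $Z$, and then $Y$, large.
\end{proof}

\section{Realization of a genus}

We keep the notation of Section 3. The goal of this section is the following theorem.

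\begin{thm}\label{general}
Let $G$ be generated by its elements of odd order, and let $F\supset F_0$ be a totally real number field. Then every bundle in the $\tilde H_G$-genus of $(O_F[G],\kappa)$ is $G$-isometric to $(\D(N),Tr)$ for infinitely many tame Galois extensions $N/F$ with group $G$ and with inertia groups of odd order. One may require any finite set of primes to split completely in $N$.
\end{thm}

\subsection{Words in the tori}

Let $\Gamma_v\subset U(F_v)$ be the group generated by the $\nu_b(T(F_v))$.

\begin{prop}\label{words}
The conclusion of Theorem \ref{general} holds for every lattice $M\subset F[G]$ such that, for all $v$, one has $M_v=O_v[G]h_v$ with $h_v\in\Gamma_v$.
\end{prop}

\begin{proof}
Let $S$ be a finite set of primes containing the divisors of $D$, the primes which are to split, and those at which $M_v\neq O_v[G]$. After inserting trivial factors we may write
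$$h_v=\nu_1(\tau_{1,v})\cdots\nu_k(\tau_{k,v})\qquad(v\in S),$$
where each $\nu_j$ is one of the $\nu_b$ and does not depend on $v$.

The torus $T$ is rational, and so satisfies weak approximation. We choose $\gamma_k,\gamma_{k-1},\dots,\gamma_1$ in $T(F)$, in this order. Put $g_j=\nu_j(\gamma_j)$, and let $S_j$ be the finite set of primes outside $S$ at which $\gamma_j$ is not a unit. We impose two conditions on $\gamma_j$.
\begin{itemize}
\item[--] At $v\in S$ it is close to $\tau_{j,v}$, so that in the end $h_v(g_1\cdots g_k)^{-1}\in U(O_v)$.
\item[--] At $v\in S_m$, for $m>j$, it is so close to $1$ that it is a unit and that $g_j$ stabilizes $O_v[G]g_m^{-1}$.
\end{itemize}
The sets $S_j$ are then disjoint. The lattice $M'=Mg_k^{-1}\cdots g_1^{-1}$ is $G$-isometric to $M$. At $v\in S_m$ the $g_j$ with $j>m$ lie in $U(O_v)$, and those with $j<m$ stabilize $O_v[G]g_m^{-1}$. Therefore
$$M'_v=O_v[G]\nu_m(\gamma_m^{-1})\quad\mbox{for }v\in S_m,\qquad M'_v=O_v[G]\quad\mbox{for }v\notin\bigcup_mS_m.$$

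We now choose $t$ by Lemma \ref{sieve}. At $S$ we impose the condition of Proposition \ref{fibre} i), and at each $S_m$ that of Proposition \ref{fibre} iii). At the remaining primes Proposition \ref{fibre} ii) applies. We obtain $M_{t,v}=M'_v$ for all $v$, and hence $(\D(N_t),Tr)\simeq(M,\kappa)$.

We are free to add conditions at finitely many further primes, provided that they imply $v(f(t))\leq1$. The curve $X$ is geometrically connected. By Chebotarev's theorem for function fields, at every prime of large norm each conjugacy class of $G$ is the Frobenius class of some $t$ modulo $v$ with $v(f(t))=0$. We use one prime for each class. The image of $\rho$ then meets every conjugacy class, so it equals $G$ and $N_t$ is a field. Finally, we may impose $v(f(t))=1$ at an arbitrarily large prime which splits in $F(i)$. This yields infinitely many fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
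Choose a prime $v_0$ at which $T$ and $\tilde H_G$ are split. By the strong approximation theorem ([PR], Theorem 7.12), $\tilde H_G(F)$ is dense in the group of finite ad\`eles of $\tilde H_G$ away from $v_0$. Every class of the genus is thus represented by a lattice which equals $O_v[G]$ for $v\neq v_0$ and $O_{v_0}[G]h$ at $v_0$, with $h\in\tilde H_G(F_{v_0})$. This group is generated by unipotent elements. By Proposition \ref{contains} and Lemma \ref{gen}, its image lies in $\Gamma_{v_0}$. We conclude by Proposition \ref{words}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We leave aside the trivial group. Part i) follows from Theorem \ref{general} and Proposition \ref{group}.

For part ii) we use the following consequence of weak approximation and Krasner's lemma. Given finite extensions $K_v$ of finitely many non-archimedean completions of a totally real field $F$, there is a totally real finite extension of $F$ all of whose completions above $v$ contain $K_v$.

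Suppose that $M=O_F[G]h$ with $h\in H(\Af_F)$. We may assume that $F\supset F_0$ and that $h_v=1$ for almost all $v$. By Propositions \ref{group} and \ref{contains} we have $H\subset H'$. Over an algebraically closed field every point of $H'$ is a product of points of the $\nu_b(T)$ ([Bo], 2.2). Each $h_v$ is therefore such a product over a finite extension of $F_v$. Hence Proposition \ref{words} applies after a totally real extension.

Conversely let $M=\D(N)$, where $N/F$ is tame with group $G$ and $F$ is totally real. Since $|G|$ is odd, $N$ is totally real. For any totally real $E\supset N$ the resolvend is a $G$-isometry from $N\otimes_FE$ onto $E[G]$. By Lemma \ref{local}, the image of $M\otimes O_E$ is generated at each prime, after extension of scalars, by an element $\lambda_\iota(\varpi)$ of $H$. This element is $1$ at the unramified primes. We choose $E$ so that its completions at the other primes contain $\varpi$ and $\mu_e$. Then $M\otimes O_E$ lies in the $H$-genus of the unit form. \qed

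\section{Examples}

\subsection{Nilpotent groups of class two}

We now prove Theorem \ref{classtwo}. Let $G\neq1$ and $F$ be as in its statement. Here Kummer theory takes the place of the covering $X$, and Dirichlet's theorem that of the sieve. Fix a prime $v_0$ such that $F_{v_0}$ contains $\mu_{|G|}$, together with an embedding of $\overline F$ in $\overline F_{v_0}$.

\begin{lem}\label{step}
Let $(N,\beta)$ be a tame pair over $F$ whose resolvend $r$ lies in $U(F_{v_0})$. Let $\iota:\mu_e\rightarrow G$ be a type, let $z\in F_{v_0}^\times$, and let $S$ be a finite set of primes other than $v_0$. Then there is a tame pair $(N',\beta')$, with resolvend $r'$, such that:
\begin{itemize}
\item[i)] $r'$ lies in $U(F_{v_0})$ and is as close as we please to $r\lambda_\iota(z)$;
\item[ii)] $M_{r'}$ and $M_r$ agree at every prime $v\neq v_0$;
\item[iii)] $N'$ is locally isomorphic to $N$ at $S$, and at some prime outside $S$ its inertia group is conjugate to $\iota(\mu_e)$.
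\end{itemize}
\end{lem}

\begin{proof}
We enlarge $S$ so that it contains the primes other than $v_0$ which ramify in $N$ or divide $|G|$. Let $A$ be an abelian normal subgroup containing $\iota(\mu_e)$. Let $E$ be the field generated by $\mu_{|G|}$ over the fixed field of $\ker\rho$. The prime $v_0$ splits completely in $E$. For $\delta\in\mathrm{Gal}(E/F)$ we define a type with values in $A$ by
$$\iota_\delta(\zeta)=\rho(\delta)\,\iota(\delta^{-1}\zeta)\,\rho(\delta)^{-1}.$$
Given $y\in E^\times$, choose $e$-th roots $z_\delta$ of the $\delta(y)$, and set
$$a=\prod_\delta\lambda_{\iota_\delta}(z_\delta)\in\overline F[A],\qquad r'=ra.$$
For $\sigma\in\mathrm{Gal}(\overline F/F)$ we have $\rho(\sigma)\sigma(\lambda_{\iota_\delta}(z_\delta))\rho(\sigma)^{-1}=\lambda_{\iota_{\sigma\delta}}(\sigma z_\delta)$. Since $A$ is abelian, it follows that
$$\sigma(r')=r'c_\sigma\rho(\sigma),\qquad c_\sigma=\prod_\delta\iota_{\sigma\delta}(\sigma z_\delta/z_{\sigma\delta})\in A.$$
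Hence $r'$ is the resolvend of a pair $(N',\beta')$. This pair does not depend on the choice of the roots.

We choose $y$ close to $1$ at the primes above $S$. In $F_{v_0}$ we require $y$ to be close to $z^e$, and $\delta(y)$ to be close to $1$ for $\delta\neq1$. By Dirichlet's theorem for ray classes, we may also require that, away from $S$ and $v_0$, the divisor of $y$ be a single prime, lying above a prime $\ell$ which splits completely in $E$.

At $v_0$ we take the roots close to $z$ and to $1$, which gives i). At $v\in S$ we take the roots given by the binomial series. Then $c_\sigma=1$ on the decomposition group, so that $r'r^{-1}$ lies in $U(F_v)$ and is close to $1$. Neither the local algebra nor the lattice changes. At $\ell$ exactly one $\delta(y)$ is a uniformizer and the others are units. Thus $r'=rk\lambda_{\iota_\delta}(z_\delta)$ with $k\in U(O^{\nr})$. By Lemma \ref{local}, the algebra $N'$ is of type $\iota_\delta$ at $\ell$, with lattice $O^{\nr}[G](rk)^{-1}=O^{\nr}[G]r^{-1}$. At all the other primes $a\in U(O^{\nr})$, so that $N'$ is unramified and the lattice is again unchanged.
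\end{proof}

\begin{proof}[Proof of Theorem \ref{classtwo}]
Let $N$ be a tame $G$-Galois algebra, possibly the split one. It has a self-dual normal basis [BL], with resolvend $r$. We choose $v_0$ as above and completely split in $N$, so that $r\in U(F_{v_0})$ and $M_{r,v_0}=O_{v_0}[G]r^{-1}$. The group $SU$ is normal in $U$ and is split over $F_{v_0}$. By strong approximation, every class in the special genus of $M_r$ is represented by a lattice $M$ which agrees with $M_r$ away from $v_0$ and satisfies
$$M_{v_0}=O_{v_0}[G](rh)^{-1},\qquad h\in SU(F_{v_0}).$$
By Proposition \ref{group} and Lemma \ref{gen}, the element $h$ is a product of elements $\lambda_\iota(z)$ with $z\in F_{v_0}^\times$. We append to this product a factor $\lambda_\iota(1)$ for each type $\iota$.

We apply Lemma \ref{step} to the factors in turn, each time adding to $S$ the primes which have already ramified. We obtain a tame pair $(N',\beta')$ with $r'$ close to $rh$, so that $M_{r'}=M$. The inertia groups of $N'$ meet every conjugacy class of $G$, and therefore $N'$ is a field. Since the new ramified primes may be taken arbitrarily large, there are infinitely many such fields.
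\end{proof}

\subsection{The permutation representation of the alternating group}

Theorem \ref{general} describes the tame twists of any orthogonal representation of $G$, once the image of $H_G$ in it is known. We illustrate this with extensions which are not Galois. We give $\Q^n$ the form $\sum x_j^2$, and we let $\mathrm{Spin}_{n-1}$ be the spin group of the hyperplane $\sum x_j=0$.

\begin{prop}
Let $n\geq4$. There is a totally real number field $F_0$ with the following property. For every totally real number field $F\supset F_0$ and every $s\in\mathrm{Spin}_{n-1}(\Af_F)$, the lattice $O_F^n\,s$ is isometric to $(\D(L),Tr)$ for infinitely many tame extensions $L/F$ of degree $n$ whose Galois closure has group $A_n$.
\end{prop}

\begin{proof}
Take $G=A_n$ and $G_1=A_{n-1}$. The left $G_1$-invariants of $O_F[G]$, with the form $\kappa/|G_1|$, are the lattice $O_F^n$, and $U$ acts on the right on the space which they span. The logarithm of a $3$-cycle $(abc)$ acts as a non-zero multiple of the infinitesimal rotation $(e_a-e_b)\wedge(e_b-e_c)$. These rotations span $\mathfrak{so}_{n-1}$. Hence the image of $H_G$ is $SO_{n-1}$, and $\mathrm{Spin}_{n-1}$ is a direct factor of $\tilde H_G$.

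Lift $s$ to $h\in\tilde H_G(\Af_F)$. Theorem \ref{general} gives extensions $N$ with $\D(N)\simeq O_F[G]h$, and we set $L=N^{G_1}$. In a tame extension with odd ramification indices, the square root of the codifferent consists of the elements of valuation greater than $-1/2$ at every prime, the valuations being normalized on $F$. Therefore $\D(L)=\D(N)^{G_1}$, and with its trace form this lattice is isometric to $O_F^n\,s$.
\end{proof}

\end{document}
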